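\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{convention}[subsection]{Convention}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RC}{RatCurves}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\newcommand{\cNE}{\overline{\NE}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
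\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}
\newcommand{\case}[1]{\par\medskip\par\noindent\textit{#1}}

\title[Tangent bundles nef outside a small subset]
{Manifolds whose tangent bundles are nef outside a small subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fano $n$-fold is rational homogeneous as soon as its tangent
bundle is nef outside a subset of dimension less than $n/2$. A rationally
connected $n$-fold with this property is either rational homogeneous or a
projective bundle over a rational homogeneous manifold. The bound $n/2$ is
optimal in both statements. The proofs use the theorem of Jiang and Li on
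convex manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Mori's characterization of projective space by the ampleness of its tangent
bundle \cite{Mor} led F.~Campana and T.~Peternell to the following problem.

\begin{conjecture}[\cite{CP}]\label{CP}
If $X$ is a Fano manifold and $T_X$ is nef, then $X$ is rational homogeneous.
\end{conjecture}

The four-dimensional case was completed by N.~Mok and J.-M.~Hwang
\cite{Mok,Hw}. A.~Kanemitsu \cite{Kan} settled dimension five, after
K.~Watanabe \cite{W} had treated $5$-folds of higher Picard number. Dimension
six is the subject of \cite{OAI}. In a recent preprint, T.~Jiang and J.~Li
prove the conjecture in all dimensions, in a stronger form. A manifold is
called \emph{convex} if all rational curves on it are free.

\begin{theorem}[{\cite[Theorem~37.1]{JL}}]\label{JL}
A convex, rationally connected, complex projective manifold is rational
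homogeneous.
\end{theorem}

All these results require positivity at every point of $X$. Our aim is to
find how large an exceptional set can be allowed. The \emph{non-nef locus}
$Z(X)$ is the union of the irreducible curves $C\subset X$ such that $T_X|_C$
is not nef. It is a countable union of constructible sets, and we write
$z(X)$ for the largest of their dimensions.

\begin{theorem}\label{Fano}
A Fano $n$-fold $X$ with $z(X)<n/2$ is rational homogeneous. It is even enough
that the non-free rational curves on $X$ sweep out a set of dimension less
than $n/2$.
\end{theorem}

Without the Fano condition there are exceptions, but all of them are
projective bundles with large fibers.

\begin{theorem}\label{RC}
Let $X$ be a rationally connected projective $n$-fold with $z(X)<n/2$. Then
one of the following holds:
\begin{enumerate}
\item $X$ is rational homogeneous.
\item $X$ is a projective bundle over a rational homogeneous manifold $Y$ with
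$1\leq \dim Y\leq z(X)+1$.
\end{enumerate}
In particular, $X$ is rational.
\end{theorem}

Both theorems are sharp. Every integer $z$ with $n/2\leq z<n$ equals $z(X)$
for some Fano $n$-fold $X$. For every even $n\geq4$ there is a quadric bundle
over $\bP^1$ with $z(X)=n/2$ for which the conclusion of Theorem~\ref{RC}
fails. Moreover, every ample vector bundle on a rational homogeneous manifold
produces non-homogeneous examples in case (2). We do not determine exactly
which projective bundles occur there, nor do we classify the manifolds with
$z(X)=n/2$.

Theorem~\ref{JL} is used in the proofs of both results. The assertion that the
hypothesis of Theorem~\ref{Fano} forces convexity is independent of it
(Proposition~\ref{gap}).

\medskip
The paper is arranged as follows.

Section~\ref{pre} collects facts on $G/P$-bundles over rational curves. In
Section~\ref{nonfree} we deduce Theorem~\ref{Fano} from a standard
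determinantal count. The same count shows that a manifold as in
Theorem~\ref{RC} is an iterated $G/P$-bundle.

Most of the work concerns a single such bundle $X\to Y$. Following
\cite{OSW,KW}, we look at its minimal sections over the lines of $Y$. In our
situation these sections may be obstructed. In Section~\ref{jump} we prove
that the lines carrying a non-free minimal section either cover $Y$ or form a
divisor in the space of lines. In Section~\ref{large} we prove an inequality
which then forces the fiber to be a projective space. It uses the relation
between lines and the fibers of the moment map of $T^*(G/P)$, for which see
\cite{MOSWW}. Section~\ref{pf} contains the proof of Theorem~\ref{RC} and the
examples.

\begin{convention}
The ground field is $\mathbb{C}$, and the empty set has dimension $-\infty$.
We write $\bP(\sW)$ for the space of rank one quotients of a vector bundle
$\sW$. An \emph{unsplit family} on $X$ is a proper irreducible component of
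$\RC^n(X)$. Our reference for rational curves is \cite{K}.
\end{convention}

\section{Preliminaries}\label{pre}

\begin{notation}\label{group}
Let $F$ be a rational homogeneous manifold of Picard number one, dimension $f$
and index $\iota$. Write $F=G/P$, where $G=\Aut^0(F)$ is a simple group, and
let $o$ be the base point. Fix a maximal torus and a Borel subgroup
$T\subset B\subset P$. Let $\alpha_P$ and $\omega$ be the simple root and the
fundamental weight defining $P$. Let $L$ be the Levi subgroup, $W_L$ its Weyl
group, and $\fn$ the nilradical of the Lie algebra of $P$. The roots of $\fn$
add up to $\iota\omega$. The \emph{grade} of a root is its coefficient of
$\alpha_P$. This gives a grading $\fn=\fn_1\oplus\fn_2\oplus\cdots$.

The Killing form identifies $T^*_xF$ with a subspace $\fn_x\subset\fg$, and
$\fn_o=\fn$. For $\xi\in\fg$ we put
\[
F^\xi=\{\,x\in F\mid \xi\in\fn_x\,\}.
\]
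The dimension of $F^\xi$ is upper semicontinuous in $\xi$.
\end{notation}

\subsection*{Bundles over the projective line}
A principal $G$-bundle $E$ on $\bP^1$ is induced from a unique dominant
coweight $\nu$, called its \emph{type} \cite{Gro}. The root space $\fg_\beta$
gives a summand $\cO(\pair{\nu}{\beta})$ of $\ad E$. We write $\lambda\leq\nu$
if $\nu-\lambda$ is a sum of positive coroots. In the base $S$ of a versal
family, the bundles of type $\lambda$ form a submanifold $S_\lambda$. Its
conormal space is $H^0(\ad E(-2))$, so its codimension is
\[
\gamma(\lambda)=\sum_{\beta>0}\max\{\pair{\lambda}{\beta}-1,\,0\}.
\]
Its closure is the union of the $S_\nu$ with $\nu\geq\lambda$ \cite{Ra}.

A section of the associated $F$-bundle is \emph{minimal} if its relative
anticanonical degree is as small as possible. Let $P_\nu\supset B$ be the
parabolic subgroup defined by $\nu$. Viewing sections as line subbundles in
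the representation of highest weight $\omega$, one sees that the minimal
sections are the constant sections through the closed orbit $P_\nu\cdot o$.
They are pairwise disjoint, and their degree is $-\iota\pair{\nu}{\omega}$.

A section $\sigma$ is a reduction of $E$ to $P$. It defines a subbundle
$\fn_\sigma\subset\ad E$, which is the relative cotangent bundle along
$\sigma$. If the graded pieces of $\fn_\sigma$ are nef, then $\sigma$ is
minimal. Indeed, their $H^1$ vanishes, so the $P$-bundle reduces to $L$, and
the type of this $L$-bundle is dominant for $G$. We put
\[
A(E)=H^0(\ad E(-1)),\qquad N(\sigma)=H^0(\fn_\sigma(-1))\subset A(E).
\]
The space $A(E)$ is Serre dual to $H^1(\ad E(-1))$, the space of first order
deformations of $E$ together with a trivialization at $0\in\bP^1$.

\begin{notation}\label{set}
Let $Y$ be a projective manifold of dimension $y$, and $E$ a principal
$G$-bundle on $Y$. Let $\varphi\colon X\to Y$ be the associated
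\emph{$F$-bundle}, and put $n=y+f$ and $z=z(X)$. Let $V$ be an irreducible
open subset of $\RC^n(Y)$ whose members are smooth free curves of
anticanonical degree $m+2$. In the diagram of the universal family
\[
\begin{CD}
U @>e>> Y\\
@V\pi VV\\
V,
\end{CD}
\]
the morphism $e$ is smooth of relative dimension $m$. If $\ell\in V$ and
$E|_\ell$ has type $\nu$, then the minimal sections over $\ell$ have
$(-K_X)$-degree
\[
d(\ell)=d(\nu)=m+2-\iota\pair{\nu}{\omega}.
\]
The function $d$ is lower semicontinuous on $V$. A rational curve of
anticanonical degree at most one is never free.

The dual Atiyah sequence $0\to\Omega_Y\to\At(E)^*\to\ad E\to0$ gives a
subspace
\[
K_\ell=H^0(\At(E)^*|_\ell(-1))\subset A(E|_\ell).
\]
Let $u\in\pi^{-1}(\ell)$, and identify $(\ell,u)$ with $(\bP^1,0)$. Then
$K_\ell$ is the annihilator of the image of the Kodaira--Spencer map
\[
T_{e,u}=H^0(T_Y|_\ell(-1))/H^0(T_\ell(-1))\longrightarrow H^1(\ad E|_\ell(-1)).
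\]
In particular, $K_\ell$ has codimension at most $m$.
\end{notation}

\begin{lemma}\label{crit}
Let $\ell\in V$.
\begin{enumerate}
\item For a section $\sigma$ over $\ell$, the space $K_\ell\cap N(\sigma)$ is
dual to $H^1(\sigma^*T_X(-1))$. It vanishes if and only if $\sigma$ is free.
\item Let $C\to\ell$ be a finite cover by a smooth curve, and $\sL$ a line
bundle of positive degree on $C$. Let $\theta\colon\sL\to\ad E|_C$ be induced
by a nonzero map $\sL\to\At(E)^*|_C$. If $\dim F^{\theta(t)}\geq j\geq0$ for
all $t\in C$, then $Z(X)$ meets the general fiber over $\ell$ in a set of
dimension at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subbundle $\Omega_X\subset\varphi^*\At(E)^*$ is the inverse image of
$\Omega_{X/Y}\subset\varphi^*\ad E$. Hence (1) follows from Serre duality.
In (2), the sets $F^{\theta(t)}$ form a closed subset of $C\times_YX$. It has
a component of dimension at least $j+1$ dominating $C$. On every curve in this
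component which dominates $C$, we get a nonzero map from a line bundle of
positive degree to $\Omega_X$. The images of these curves lie in $Z(X)$.
\end{proof}

\section{Families of non-free rational curves}\label{nonfree}

\begin{lemma}\label{det}
On a projective $n$-fold $X$, a non-free rational curve of positive
anticanonical degree moves in a family of non-free rational curves of
dimension at least $n-2$.
\end{lemma}

\begin{proof}
Let $g\colon\bP^1\to X$ be the normalization of the curve, and $d\geq1$ its
degree. An irreducible component $H$ of $\Hom(\bP^1,X)$ through $g$ has
dimension at least $n+d$. For $g'\in H$ near $g$, the cohomology of
$g'^*T_X(-1)$ is computed by a map of vector bundles $A^0\to A^1$, whose ranks
differ by $d$. The space $H^0(T_{\bP^1}(-1))$ gives a subbundle
$\cO^{\oplus2}\subset A^0$ in its kernel. The non-free maps are the points
where $A^0/\cO^{\oplus2}\to A^1$ is not surjective. This locus has codimension
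at most $d-1$, hence dimension at least $n+1$ at $g$. Now divide by
$\Aut(\bP^1)$.
\end{proof}

\begin{proposition}\label{gap}
Let $X$ be a projective $n$-fold whose non-free rational curves sweep out a
set of dimension less than $n/2$. Let $\varphi\colon X\to Y$ be a Mori
contraction, where $Y$ may be a point. Then every rational curve contracted by
$\varphi$ is free.
\end{proposition}

\begin{proof}
Otherwise, take a contracted non-free curve of least anticanonical degree.
Let $W$ be the closure, in the space of stable maps, of the family given by
Lemma~\ref{det}. If all components of a stable map are free, then so are the
nearby curves. Hence every member of $W$ has a non-free component. By
minimality, it is then irreducible and birational onto its image. By
bend-and-break, only finitely many members of $W$ pass through two distinct
points. The locus $D$ of $W$ therefore satisfies $2\dim D\geq\dim W+2\geq n$,
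a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Fano}]
By Proposition~\ref{gap}, applied to the map to a point, $X$ is convex. Fano
manifolds are rationally connected, so Theorem~\ref{JL} applies.
\end{proof}

The next two statements are known when $T_X$ is nef \cite{DPS,SW,KW}; see also
\cite[Section~2]{Kan} and \cite[Lemma~36.1]{JL}. We include proofs, because
our manifolds need not be convex.

\begin{proposition}\label{smooth}
Let $X$ be a rationally connected $n$-fold with $z(X)<n/2$, and
$\varphi\colon X\to Y$ a Mori contraction. Then $\varphi$ is smooth, its
fibers are rational homogeneous of Picard number $\rho(X)-\rho(Y)$, and
\[
\dim Y-z(Y)\geq n-z(X).
\]
If $\varphi$ is elementary, it is an $F$-bundle as in Notation~\ref{set}.
\end{proposition}

\begin{proof}
All contracted rational curves are free by Proposition~\ref{gap}. Let
$x\in X$, and let $k$ be the dimension of the fiber through $x$. This fiber is
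rationally chain connected \cite{HM}, and a chain of free curves can be
smoothed with one point fixed \cite[II.7.6]{K}. So there is a contracted curve
$g\colon\bP^1\to X$ with $g(0)=x$ whose deformations fixing $x$ sweep out a
set of dimension $k$. For general such $g$, the ample part of $g^*T_X$ has
rank $k$. For any contracted curve, this rank is at most the dimension of the
fiber containing the curve. The rank does not drop under small deformations,
and $g$ deforms into a general fiber. Hence all fibers have dimension $k$.

It follows that the map $\Hom(\bP^1,X)\to X\times X$,
$g'\mapsto(g'(0),g'(\infty))$, has constant rank $n+k$ near $g$. Its local
image is an analytic submanifold $R\subset X\times_YX$, and both projections
of $R$ to $X$ are submersions. Choose an $(n-k)$-dimensional submanifold
$\Sigma$ through $g(\infty)$, transverse to the fiber of $R$ over $x$. The
first projection maps $R\cap(X\times\Sigma)$ isomorphically onto a
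neighborhood of $x$. Thus, near $x$, the map $\varphi$ is a submersion onto
$\Sigma$ followed by a finite map.

So the reduced fibers of $\varphi$ are the leaves of a regular foliation. They
are smooth and rationally chain connected, hence simply connected. By Reeb
stability, distinct points of a small $\Sigma$ lie on distinct leaves. Thus
$\Sigma\to Y$ is injective. As $Y$ is normal, $\varphi$ is smooth.

The fibers are convex, so they are homogeneous by Theorem~\ref{JL}. For a
smooth Mori contraction over a rationally connected manifold, the fibers have
Picard number $\rho(X)-\rho(Y)$; see \cite[Remark~3.7]{Ca} and
\cite[Section~3]{Kan}. Since $H^1(F,T_F)=0$ and $Y$ is simply connected, an
elementary contraction is associated with a principal $\Aut^0(F)$-bundle.
Finally, the surjection $T_X\to\varphi^*T_Y$ gives
$\varphi^{-1}(Z(Y))\subset Z(X)$.
\end{proof}

\begin{lemma}\label{quot}
Let $V_1,\dots,V_r$ be unsplit families of free rational curves on a simply
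connected projective manifold $X$. Then there is a morphism from $X$ to a
projective variety which contracts these curves, and which contracts only
curves in their numerical span. In particular, each $V_i$ spans an extremal
ray of $\cNE(X)$.
\end{lemma}

\begin{proof}
The evaluation morphisms are smooth. Their fibers are connected, because $X$
is simply connected. Consider the chains starting at $x$ which follow the
pattern $(V_1,\dots,V_r)$ repeated $k$ times, with a marked endpoint. As $x$
varies, they form a smooth family of connected projective manifolds. Their
endpoints form irreducible closed sets $R_k(x)$, increasing with $k$. Hence
$R_k(x)$ is the chain equivalence class of $x$ for $k=\dim X$.

The dimension of $R_k(x)$ is upper semicontinuous in $x$, being a fiber
dimension. It is lower semicontinuous, being the generic rank of the endpoint
map. So it is constant, and the classes are the fibers of a morphism
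$X\to\Chow(X)$ \cite[I.3.17 and I.3.21]{K}. The assertion on numerical classes
is \cite[IV.3.13.3]{K}.
\end{proof}

\section{Lines carrying non-free minimal sections}\label{jump}

In this section we use Notation~\ref{set}. We assume that $z<n/2$ and that $V$
is unsplit, and we call its members \emph{lines}. Two distinct points of $Y$
lie on finitely many lines. Hence a $k$-dimensional family of lines sweeps out
a set of dimension at least $(k+2)/2$.

\begin{lemma}\label{free}
If $d(\ell)\geq1$, then the minimal sections over $\ell$ are free.
\end{lemma}

\begin{proof}
By Lemma~\ref{det}, a non-free one would move in a family of non-free curves
of dimension at least $n-2$. Its small deformations are minimal sections over
nearby lines, by the semicontinuity of $d$. Two distinct points of $X$ lie on
finitely many minimal sections. Hence $2z\geq n$, a contradiction.
\end{proof}

The goal of this section is the following.

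\begin{theorem}\label{dom}
Let $V'$ be an irreducible component of $\{\,\ell\in V\mid d(\ell)\leq0\,\}$.
Then either the lines of $V'$ cover $Y$, or $V'$ is a divisor in $V$. In both
cases $y\leq z+1$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, since the lines of a divisor sweep
out a set of dimension at least $y-1$. Suppose that the lines of $V'$ do not
cover $Y$ and that $\codim V'\geq2$. Let $b$ be the least positive value of
$d$ on $V$. All $G$-bundles on $\bP^1$ below are deformation equivalent to the
bundles $E|_\ell$.

\step{Step 1. A cone in the cotangent bundle of a versal family.}
Locally we can embed $U$ in a complex manifold $S$ carrying a versal family
$(E_s)$ of $G$-bundles on $\bP^1$ trivialized at $0$. We arrange that over $U$
this is the family induced by $E$, with a trivialization pulled back from $Y$.
Then $A(E_s)\subset T^*_sS$, and
\[
K_{\pi(u)}=A(E_u)\cap T_{e,u}^\perp\qquad(u\in U).
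\]
Let $\sC\subset T^*S$ be the closure of the union of the spaces $N(\sigma)$,
where $\sigma$ runs over the minimal sections of the bundles $E_s$ with $d=b$.
By versality, the fiber $\sC_s\subset A(E_s)$ depends only on $E_s$, and it is
stable under $\Aut(E_s)$. If $E_s$ has $d=b$, then a limit of such sections
cannot break, so $\sC_s$ is just the union of its spaces $N(\sigma)$.

A minimal section comes from an $L$-bundle. This $L$-bundle deforms to the
unique rigid one of its topological type, and $\dim N(\sigma)$ stays constant.
Hence $\sC$ is the closure of its part over a single stratum $S_\mu$. Here
$d(\mu)=b$, and $\pair{\mu}{\beta}\leq1$ for all roots $\beta$ of $L$.

Let $s\in S_\mu$. The pairs $(\sigma,\theta)$, with $\sigma$ minimal and
$\theta\in N(\sigma)$, form an irreducible variety of dimension
\[
\sum_{\fg_\beta\subset\fn}\max\{\pair{\mu}{\beta},\,1\}=\gamma(\mu)+f.
\]
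Let $j$ be the dimension of the general fiber of
$(\sigma,\theta)\mapsto\theta$. Then $\sC$ has pure dimension $\dim S+f-j$.
Minimal sections are disjoint, so semicontinuity gives
\begin{equation}\label{springer}
\dim F^{\theta(t)}\geq j\qquad\text{for all $\theta\in\sC$ and $t\in\bP^1$.}
\end{equation}

\step{Step 2. We have $K_{\pi(u)}\cap\sC_u\subset\{0\}$ for every $u\in U$.}
First, $\dim\sC_s\leq m$ for $s\in S_\mu$. Otherwise the fiber of $\sC$ at a
line $\ell$ with $d(\ell)=b$ would also have dimension greater than $m$. It
would then contain a nonzero element of $K_\ell$, contrary to
Lemmas~\ref{crit}~(1) and~\ref{free}.

Let $J\to S$ be the bundle of $m$-dimensional subspaces $\Lambda\subset T_sS$.
Consider the pairs $([\theta],\Lambda)$ with $0\neq\theta\in\sC_s$ and
$\theta|_\Lambda=0$. They form a Grassmann bundle over the projectivization of
$\sC$, of pure dimension $\dim J+f-j-1-m$. Its projection to $J$ is proper.
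Since $\dim\sC_s\leq m$ over $S_\mu$, this projection is generically finite on
each component. So its image has pure codimension $m+1-f+j$ in the manifold
$J$.

The assertion fails exactly on the inverse image of this set under the map
$u\mapsto T_{e,u}$. If the inverse image is not empty, its dimension is at
least
\[
(y+m)-(m+1-f+j)=n-1-j.
\]
The corresponding lines then sweep out a set of dimension at least $(n-j)/2$.
By \eqref{springer} and Lemma~\ref{crit}~(2), we get
$z\geq(n-j)/2+j\geq n/2$, a contradiction.

\step{Step 3. Choice of a stratum and of a root.}
Let $u$ be a general point of $U'=\pi^{-1}(V')$, and $\nu$ the type of $E_u$.
Among the dominant coweights $\lambda\leq\nu$ with $d(\lambda)<b$, choose a
minimal one. By the choice of $b$, we have $U\cap\overline{S_\lambda}=U'$ near
$u$. Hence
\begin{equation}\label{codim}
2\leq\codim V'\leq\gamma(\lambda).
\end{equation}

Put $k=(b-d(\lambda))/\iota>0$. For a root $\beta$, put
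$\deg\beta=\pair{\beta^\vee}{\omega}$. If $\pair{\lambda}{\beta}\geq2$, the
dominant conjugate $\lambda'$ of $\lambda-\beta^\vee$ is smaller than
$\lambda$. So $b\leq d(\lambda')\leq d(\lambda)+\iota\deg\beta$, that is,
\begin{equation}\label{mindeg}
\pair{\lambda}{\beta}\geq2\quad\Longrightarrow\quad\deg\beta\geq k.
\end{equation}

We claim that there is a long root $\alpha$ with
$\pair{\lambda}{\alpha}\geq2$ and $\deg\alpha=k$. (In simply laced types all
roots are long.) We use two facts on dominant coweights from \cite{St}. Their
coordinatewise minimum, in the basis of simple coroots, is again dominant. If
one covers another in the order $\leq$, they differ by a positive coroot.

Apply the first fact to $\lambda$ and $\mu$, and then the second. We obtain a
positive root $\beta$ with $\deg\beta\leq k$ such that $\lambda-\beta^\vee$ is
dominant. Thus $\pair{\lambda}{\beta}\geq2$ and $\deg\beta=k$. By
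\eqref{mindeg}, it remains to find a long root $\alpha\geq\beta$ with
$\deg\alpha\leq\deg\beta$. If $\beta$ is long, take $\alpha=\beta$. If $\beta$
is short, inspection of the types $B$, $C$, $F_4$, $G_2$ shows that the
highest root works, with one exception. The exception is type $F_4$, when
$\alpha_P\in\{\alpha_2,\alpha_3\}$ in Bourbaki's numbering and $\beta$ has
grade one. There we take $\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4$. This proves
the claim.

Choose $\alpha$ maximal with these properties. It is then dominant for $L$, so
it involves every simple root. Moreover,
\begin{equation}\label{Pdom}
\pair{\lambda-\alpha^\vee}{\beta}\geq0
\qquad\text{for all roots $\beta$ of $\fn$.}
\end{equation}
Indeed, as $\alpha$ is long, this could fail only if
$\pair{\lambda}{\beta}=0$ and $\pair{\alpha^\vee}{\beta}=1$. The reflection of
$\alpha$ in $\beta$ would then have degree $k-\deg\beta$, contrary to
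\eqref{mindeg}.

\step{Step 4. Some elements of $\sC$ over $S_\lambda$.}
Let $s\in S_\lambda$, and let $\sigma$ be the minimal section through $o$. Let
$t$ be a coordinate centered at any point of $\bP^1$. We show that
$\theta\in N(\sigma)$ belongs to $\sC_s$ if it vanishes at $t=0$ and its
component $\theta_\alpha$ vanishes there to order at least two.

Reglue $E_s$ over a punctured disc by $\exp(\tau t^{-1}e_{-\alpha})$. This
gives a deformation $E^\tau$ of $E_s$. The section $\sigma$ on $\{t\neq0\}$
extends to a section $\sigma^\tau$ for $E^\tau$. For $\tau\neq0$, in the group
$\mathrm{SL}_2$ of the root $\alpha$, we have
\[
\begin{pmatrix}1&0\\ \tau t^{-1}&1\end{pmatrix}
=\begin{pmatrix}t&-\tau^{-1}\\ \tau&0\end{pmatrix}
\begin{pmatrix}t^{-1}&\tau^{-1}\\ 0&t\end{pmatrix}.
\]
The first factor on the right is regular at $t=0$. So $\sigma^\tau$ comes from
a $B$-bundle whose associated $T$-bundle is given by $\lambda-\alpha^\vee$. By
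\eqref{Pdom}, the section $\sigma^\tau$ is minimal. Hence $E^\tau$ has
$d=d(\lambda)+\iota k=b$.

Since $\alpha$ is long, $\theta$ is given in the new trivialization by
\[
\theta+\frac{\tau}{t}[e_{-\alpha},\theta]
+\frac{\tau^2}{2t^2}[e_{-\alpha},[e_{-\alpha},\theta_\alpha]].
\]
This is regular at $t=0$. It defines an element of $N(\sigma^\tau)$ which
tends to $\theta$ as $\tau\to0$. Thus $\theta\in\sC_s$.

\step{Step 5. Conclusion when $F=\bP^1$.}
Put $a=\pair{\lambda}{\alpha}=\gamma(\lambda)+1\geq3$. By \eqref{codim},
\[
y+m-a\leq\dim V'\leq2z-2\leq y-2,
\]
so $a\geq m+2$. By Step~4, the fibers of $\sC$ over $S_\lambda$ contain all
binary forms of degree $a-1$ with a multiple zero. Hence
$\dim\sC_u\geq a-1>m$. This contradicts Step~2.

\step{Step 6. Conclusion when $F\neq\bP^1$.}
Now $\alpha$ is not simple. We claim that $\alpha=\beta+\beta'$ for positive
roots $\beta,\beta'$ with $\pair{\lambda}{\beta}\geq2$. If
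$\pair{\lambda}{\alpha}\geq3$, any decomposition has such a summand. Suppose
that $\pair{\lambda}{\alpha}=2$ and that the claim fails. Then $\lambda$ is
positive on every simple root on which $\alpha^\vee$ is positive. So
$\lambda-\alpha^\vee$ is dominant. It vanishes on $\alpha$, which involves all
simple roots. Hence $\lambda=\alpha^\vee$, and $\alpha$ is the highest root.
But then $\gamma(\lambda)=1$, contrary to \eqref{codim}.

The conormal space of $S_\lambda$ at $s$ consists of the elements of $A(E_s)$
vanishing at $0$. It lies in $N(\sigma)$ by \eqref{mindeg}. Let $\theta$ be a
general element of it. Then $\theta_\beta$ has a simple zero at $0$. Choose a
section $h$ of $\cO(\pair{\lambda}{\beta'})$ with $h(0)\neq0$, and apply the
automorphism $\exp(\tau he_{\beta'})$ of $E_s$ to $\theta$. The derivative at
$0$ of the $\alpha$-component becomes a polynomial in $\tau$ with nonzero
linear term. At a root of this polynomial, Step~4 applies. Therefore $\sC$
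contains the whole conormal bundle of $S_\lambda$.

Let $\Phi\subset\sC_u$ be a limit of these conormal spaces. It has dimension
$\gamma(\lambda)$. Its elements vanish at $0$, so they annihilate
$T_uS_\nu\supset T_uU'$. Since $U'$ does not dominate $Y$, the subspace
$T_{e,u}\cap T_uU'$ has codimension at most $\codim V'-1$ in $T_{e,u}$. By
\eqref{codim}, some nonzero element of $\Phi$ annihilates $T_{e,u}$. This
contradicts Step~2.
\end{proof}

\section{Bundles with large fibers}\label{large}

We keep Notation~\ref{set}, but $V$ is no longer assumed to be unsplit.

\begin{proposition}\label{ineq}
Assume that $F$ is not a projective space and that $n-z>m$. Let $V'\subset V$
be an irreducible subvariety on which $d\leq1$, and let $D\subset Y$ be the
closure of the union of its members. Put
\[
z'=z-\dim D,\qquad \varepsilon=\codim_VV'-\codim_YD.
\]
Then $f-\varepsilon\leq2z'+1$.
\end{proposition}

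We first recall some facts on the lines of $F$ in its minimal embedding. The
lines through a point $x$ form a smooth irreducible variety of dimension
$\iota-2$, embedded in the space of tangent directions at $x$. Its affine
tangent space at a line $C$ is the fiber $T^+_C\subset T_xF$ of the ample part
of $T_F|_C$, and $\dim T^+_C=\iota-1$. When $F$ is not a projective space,
this variety is not linear \cite{LM}. The cone over its dual variety is
\[
\Delta_x=\bigcup_{C\ni x}(T^+_C)^\perp\subset\fn_x.
\]
Put $\delta=\dim\Delta_x$. The dual of a smooth nonlinear projective variety
has dimension at least that of the variety \cite[Chapter~I]{Z}. Hence
\begin{equation}\label{zak}
\delta\geq\iota-1.
\end{equation}

A covector $\xi\in(T^+_C)^\perp$ extends to a section of
$\Omega_F|_C\subset\fg\otimes\cO_C$, which is constant. So $C\subset F^\xi$.
The pairs $(C,\xi)$ form an irreducible variety of dimension $f-1$. Thus each
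$\xi\in\Delta_x$ occurs for a family of lines through $x$ of dimension at
least $f-1-\delta$, and
\begin{equation}\label{defect}
\dim F^\xi\geq f-\delta\qquad\text{for all $\xi\in\Delta_x$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{ineq}]
Put $h=f-\varepsilon-z'$, and suppose that $h\geq z'+2$. We shall show that
$f-\delta\geq h$ and that $f-\delta\leq z'$, which is absurd.

Let $u$ be a very general point of $\pi^{-1}(V')$. Put $\ell=\pi(u)$ and
$p=e(u)$, and let $\nu$ be the type of $E|_\ell$. Then $Z(X)$ meets the fiber
over $p$, and the fiber over a very general point of $\ell$, in dimension at
most $z'$. Let $M$ be a small neighborhood of $u$ in
$\pi^{-1}(V')\cap e^{-1}(p)$. It is smooth of codimension $\varepsilon$ in
$e^{-1}(p)$, and the type is constant along it.

\step{Step 1. We have $f-\delta\geq h$.}
Identify $\varphi^{-1}(p)$ with $F$. Let $\fp_\nu$ be the Lie algebra of
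$P_\nu$, and let $\fu=\bigoplus_{i\geq1}\fu_i$ be its nilradical, graded by
$\nu$. Fix a section $w$ of $\cO_\ell(1)$ with $w(p)=1$. For
$\xi=\sum\xi_i\in\fu$, put $\theta_\xi=\sum\xi_iw^{i-1}\in A(E|_\ell)$, and
define
\[
K_0=\{\,\xi\in\fu\mid\theta_\xi\in K_\ell\,\}.
\]
If $x\in F^\xi$, the section $\sigma(t)=\nu(w(t))x$ passes through $x$, and
$\theta_\xi\in N(\sigma)$. So Lemma~\ref{crit}~(1) gives
\begin{equation}\label{K0}
F^\xi\subset Z(X)\qquad\text{for all nonzero $\xi\in K_0$.}
\end{equation}

Let $O\subset F$ be the closure of a $P_\nu$-orbit. As $u$ moves in $M$, the
subgroup $P_\nu$ moves in its conjugacy class, and $O$ moves with it. Let
$O^\sharp$ be the set swept out. We claim that, for general $x\in O$,
\begin{equation}\label{sweep}
\dim(K_0\cap\fn_x)\geq f-\dim O^\sharp-\varepsilon.
\end{equation}
Indeed, the Kodaira--Spencer class of a vector $v\in T_uM$ lies in
\[
\ker\bigl(H^1(\ad E|_\ell(-1))\to H^1(\ad E|_\ell)\bigr)=\fg/\fp_\nu.
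\]
It is the derivative of $P_\nu$ along $v$, and it pairs with $\theta_\xi$
through the value $\theta_\xi(p)=\xi$. The space $\fu\cap\fn_x$ is the
conormal space of $O$ at $x$. So the $\xi\in\fu\cap\fn_x$ for which
$\theta_\xi$ annihilates $T_uM$ are the covectors killing the differential of
the map which sweeps out $O^\sharp$. They form a space of dimension at least
$f-\dim O^\sharp$. The rest of $T_{e,u}$ imposes at most $\varepsilon$ further
conditions. This proves \eqref{sweep}.

The same holds at every point of $M$. By \eqref{K0} and \eqref{sweep}, each
orbit closure therefore satisfies $\dim O^\sharp\leq z'$ or
$\dim O^\sharp\geq f-\varepsilon$. The closed orbit satisfies the first
inequality, because the minimal sections are not free. Let $O$ be maximal
among the orbit closures satisfying it. The lines of $F$ meeting $O$ sweep out
a strictly larger orbit closure. Hence $z'+\iota-1\geq f-\varepsilon$. For
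general $x\in O$, we obtain
\[
\iota-1\geq h,\qquad\dim(K_0\cap\fn_x)\geq h.
\]

Let $H\subset K_0\cap\fn_x$ be a subspace of dimension $h$, and suppose that
$f-\delta<h$. Then $H\cap\Delta_x\neq\{0\}$. So the map $H\to(T^+_C)^*$ fails
to be injective for some line $C$ through $x$. This determinantal condition
has codimension at most $\iota-h$. It therefore holds on a family of lines
through $x$ of dimension at least $h-2$. These lines lie in $Z(X)$ by
\eqref{K0}, and they sweep out a set of dimension at least $h-1>z'$. This is a
contradiction.

\step{Step 2. Two averages.}
Let $\bar\nu$ be the average of $\nu$ under $W_L$. There is a number $a\geq0$
such that $\bar\nu$ takes the value $ia$ on all roots of grade $i$.

Let $C$ be the line through $o$ given by $\alpha_P$. The weights of
$(T^+_C)^*$ are the roots of $\fn$ whose $\alpha_P$-string is not contained in
$\fn$. They have grade one or two. (The short node of $G_2$ does not occur,
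because $G=\Aut^0(F)$.) Let $r$ be the number of those of grade two. Then
$r\leq\dim[\fn_1,e_{\alpha_P}]$. By averaging, we can replace $C$ by a
$W_L$-translate so that the sum $\kappa$ of the values of $\nu$ on the weights
of $(T^+_C)^*$ satisfies
\begin{equation}\label{kappa}
\kappa\leq a(\iota-1+r).
\end{equation}

Next consider the $P$-stable cone $\Delta=\Delta_o\subset\fn$. Its projection
to $\fn_1$ has dimension at most $\delta-r$. If the projection is zero, this
follows from \eqref{zak}. Otherwise, let $\xi\in\Delta$ have nonzero image
$\xi_1$. The fiber through $\xi$ contains the orbit of $\xi$ under the
unipotent radical of $P$, whose dimension is at least $\dim[\fn_1,\xi_1]$.
This number is at least $r$, because $\fn_1$ is an irreducible $L$-module, and
so the closure of $L\xi_1$ contains $e_{\alpha_P}$.

Degenerate $\Delta$ by a general one-parameter group which is diagonal in the
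root basis. The limit is a cycle $\sum c_I\fn_I$ of coordinate subspaces,
indexed by sets $I$ of $\delta$ roots. The coordinates in each $I$ are
algebraically independent on $\Delta$. Hence at most $\delta-r$ of them have
grade one. Put
\[
\eta=\Bigl(\sum_Ic_I\Bigr)^{-1}\sum_Ic_I\sum_{\beta\in I}\beta.
\]
This is proportional to the weight of $T$ on the Chow form of $\Delta$. Since
$\Delta$ is $L$-stable, $\eta$ is $W_L$-invariant. By \eqref{zak} and
\eqref{kappa},
\begin{equation}\label{weight}
\pair{\nu}{\eta}=\pair{\bar\nu}{\eta}\geq a(\delta+r)\geq\kappa.
\end{equation}

\step{Step 3. We have $f-\delta\leq z'$.}
Let $\sigma$ be the minimal section over $\ell$ through $o$. By
\eqref{defect}, it suffices to find a map $\theta$ as in
Lemma~\ref{crit}~(2) with values in the bundle of cones
$\Delta_\sigma\subset\fn_\sigma$.

\case{Case 1. $\kappa<n-z$.}
The scheme $\Hom(\bP^1,X)$ has dimension at least $n+d(\ell)$ at $\sigma$, and
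all nearby curves lie in $Z(X)$. Hence
$h^0(\sigma^*T_X(-1))\geq n+d(\ell)-z$. By Riemann--Roch and
Lemma~\ref{crit}~(1),
\[
\dim(K_\ell\cap N(\sigma))\geq n-z.
\]
The sections with values in $(T^+_C)^\perp\subset\Delta$ form a subspace of
codimension $\kappa$ in $N(\sigma)$. This subspace contains a nonzero element
$\theta$ of $K_\ell$, as required.

\case{Case 2. $\kappa\geq n-z$.}
Then $\pair{\nu}{\eta}>m$ by \eqref{weight}. The conormal bundle of $\sigma$
in $X$ is a subbundle of $\At(E)^*|_\ell$, and it fits into an exact sequence
\[
0\to N^*_{\ell/Y}\to N^*_{\sigma/X}\to\fn_\sigma\to0,
\qquad\deg N^*_{\ell/Y}=-m.
\]
Let $\Pi$ be the variety of one-dimensional subspaces in the inverse image of
$\Delta_\sigma$. Let $\zeta$ be the class of the dual of the tautological
subbundle on $\Pi$. To compute its top self-intersection, we may split the
extension and replace $\Delta$ by $\sum c_I\fn_I$. This gives
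\[
\zeta^{\dim\Pi}=\Bigl(\sum_Ic_I\Bigr)\bigl(m-\pair{\nu}{\eta}\bigr)<0.
\]
So the tautological subbundle has positive degree on some curve in $\Pi$. This
curve dominates $\ell$, and its normalization carries the required map
$\theta$.
\end{proof}

\section{Proof of Theorem~\ref{RC}}\label{pf}

We begin with bundles over a homogeneous base.

\begin{proposition}\label{base}
Let $\varphi\colon X\to Y$ be an $F$-bundle as in Notation~\ref{set}, with
$z<n/2$. Assume that $Y$ is rational homogeneous and that $X$ is not. Then
$\varphi$ is a projective bundle and $y\leq z+1$. If $y=1$, or if $y=2$ and
$f\geq2$, then $y\leq z$.
\end{proposition}

\begin{proof}
The cone $\cNE(Y)$ is simplicial. Its rays are spanned by unsplit families
$V_1,\dots,V_r$ of lines.

Suppose that $d\geq1$ on every $V_i$. Let $\sigma_i$ have the least degree
among all sections over members of $V_i$. A degeneration of it would consist
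of a section of smaller degree and of curves in fibers. So $\sigma_i$ belongs
to an unsplit family, whose members are free by Lemma~\ref{free}. Let
$\sigma_0$ be a line in a fiber. Lemma~\ref{quot} gives a nef divisor which is
trivial on $\sigma_1,\dots,\sigma_r$ and positive on $\sigma_0$. Together with
the nef divisors pulled back from $Y$, it shows that
$\sigma_0,\dots,\sigma_r$ span $\cNE(X)$. Thus $X$ is Fano, contrary to
Theorem~\ref{Fano}.

Hence Theorem~\ref{dom} applies to some $V=V_i$ and $V'\subset V$, and
$y\leq z+1$. Note that $m\leq y-1$ and $z\geq1$. In each of the cases below we
find a family with $n-z>m$ and $f-\varepsilon\geq2z'+2$. Then $F=\bP^f$ by
Proposition~\ref{ineq}. Since $Y$ is rational, its Brauer group vanishes, so
$\varphi$ is a projective bundle.

\case{Case 1. For some $V_i$, the lines with $d\leq0$ cover $Y$.}
Choose $V'$ covering $Y$. Then $n-z>z\geq y>m\geq\varepsilon$, and
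\[
f-\varepsilon\geq n-2y+1\geq2(z-y)+2.
\]

In the remaining cases we assume that Case~1 does not occur. Then $V'$ is a
divisor, $y\geq2$, $\dim D=y-1$ and $\varepsilon=0$.

\case{Case 2. $y\geq3$.}
We have $n-z\geq z+1\geq y>m$, and
\[
f\geq2z+1-y=2z'+y-1\geq2z'+2.
\]

\case{Case 3. $y=2$.}
Then $Y=\bP^1\times\bP^1$. There is nothing more to prove if $f=1$. So let
$f\geq2$, and hence $\iota\geq3$. The bundle $E$ is trivial on a general line
of either ruling. Otherwise such a line has $d\leq1$, hence $d\leq0$ by
Lemma~\ref{free}, and we are in Case~1.

Let $\ell\in V'$. Let $\sL$ be the line bundle of degree $0$ on $\ell$ and of
degree $-1$ on the other ruling. For $C\in|\cO(1,1)|$ we have
$\chi(C,\ad E\otimes\sL)=0$. So the locus where
$H^0(C,\ad E\otimes\sL)\neq0$ has codimension at most one at each of its
points. It contains the reducible curves containing $\ell$, but not the
general reducible curve. We obtain a family of smooth curves, of codimension
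at most one in $|\cO(1,1)|$, on which $E$ is nontrivial. Their types lie in
the coroot lattice, so they have $d\leq4-\iota\leq1$.

These curves sweep out a dense subset of $Y$, so $z\geq2$. For this family we
have $m=2<n-z$, $\varepsilon\leq1$ and $z'=z-2$. Hence
$f-\varepsilon\geq n-3\geq2z'+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RC}]
We use induction on $n$. Assume that $X$ is not homogeneous. Then
$z(X)\geq1$ by Theorem~\ref{JL}. Put $c=n-z(X)$, so that $n\leq2c-1$. Since
$K_X$ is not nef, there is an elementary Mori contraction
$\varphi\colon X\to Y$. It is an $F$-bundle by Proposition~\ref{smooth}. By
Proposition~\ref{base}, we are done if some elementary Mori contraction has a
homogeneous target. Suppose that none has.

By Proposition~\ref{smooth}, we have $\dim Y-z(Y)\geq c$. By induction, $Y$ is
a $\bP^N$-bundle over a rational homogeneous manifold $Y_0$ of positive
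dimension. Let $V$ be the family of lines in its fibers. Since $z(Y)\geq1$, we
have
\[
\dim Y\geq c+1\geq z(X)+2.
\]
Hence $d\geq1$ on $V$, by Theorem~\ref{dom}. As in the previous proof, the
sections of least degree give an unsplit family of free curves. By
Lemma~\ref{quot}, it spans a second $K_X$-negative extremal ray of the
two-dimensional cone $\cNE(X/Y_0)$. Let $X\to Y'$ be its contraction:
\[
\begin{CD}
X @>>> Y'\\
@V\varphi VV @VVV\\
Y @>>> Y_0.
\end{CD}
\]
The morphism $X\to Y_0$ is a Mori contraction. By Proposition~\ref{smooth}, it
is smooth, and its fibers $X_0$ are rational homogeneous of Picard number two.
So $Y'\to Y_0$ is a bundle with rational homogeneous fibers of Picard number
one. Moreover, $\dim Y'-z(Y')\geq c$. By Proposition~\ref{base}, $Y'\to Y_0$
is a $\bP^{N'}$-bundle, and $N,N'\geq c-1$.

A rational homogeneous manifold of Picard number two with two different
contractions onto projective spaces is either their product or
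$\bP(T_{\bP^N})$. Hence
\[
2c-1\geq n\geq\dim Y_0+N+N'-1,
\]
and $\dim Y_0\leq2$. If $\dim Y_0=1$, the last assertion of
Proposition~\ref{base} gives $N,N'\geq c$, which is impossible. If
$\dim Y_0=2$, then $N=N'=c-1$ and $X_0=\bP(T_{\bP^N})$ with $N\geq2$. The same
assertion now gives $N\geq c$, a contradiction.
\end{proof}

We finish with the examples announced in the Introduction.

\begin{example}\label{ex1}
Let $\sW$ be an ample vector bundle on a rational homogeneous manifold $Y$ of
positive dimension. For $r\geq1$, put
\[
X=\bP(\sW^*\oplus\cO^{\oplus r}).
\]
The line bundle $\cO_X(1)$ is generated by global sections outside
$\bP(\sW^*)$, and $T_{X/Y}$ is a quotient of
$(\sW\oplus\cO^{\oplus r})\otimes\cO_X(1)$. Hence $Z(X)\subset\bP(\sW^*)$. The
normal bundle of $\bP(\sW^*)$ is $\cO(1)^{\oplus r}$. It is negative on the
minimal sections over lines, so $X$ is not homogeneous. For
$r>\dim\bP(\sW^*)$, we are in case (2) of Theorem~\ref{RC}.
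\end{example}

\begin{example}
In Example~\ref{ex1}, take $Y=\bP^z$, $\sW=\cO(1)$ and $r=n-z$. Then $Z(X)$ is
a section with normal bundle $\cO(-1)^{\oplus r}$, so $z(X)=z$. The manifold
$X$ is Fano if and only if $r\leq z$, that is, $z\geq n/2$. Thus
Theorem~\ref{Fano} is optimal for every $n\geq2$.

For $n=4k-3\geq5$, it is optimal even in Picard number one. A smooth
hyperplane section of $\Gr(2,2k+1)$ has exactly two orbits under its
automorphism group, and the closed orbit is $\bP^{2k-1}$ \cite{Pa}. Its
non-nef locus is this orbit, of dimension $(n+1)/2$.
\end{example}

\begin{example}
Let $k\geq2$, and let $X\to\bP^1$ be the bundle of quadrics $\bQ^{2k-1}$
defined by the orthogonal bundle
$\cO(1)^{\oplus k}\oplus\cO\oplus\cO(-1)^{\oplus k}$. The stabilizer of a
maximal isotropic subspace has two orbits on $\bQ^{2k-1}$. Hence $\Aut(X)$ is
transitive outside the locus $\bP^1\times\bP^{k-1}$ of the minimal sections.
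These sections have anticanonical degree $3-2k<0$, so $z(X)=k=n/2$. They span
the second ray of $\cNE(X)$. Therefore $X$ is neither homogeneous nor a
projective bundle, and the bound in Theorem~\ref{RC} cannot be relaxed.
\end{example}

\begin{thebibliography}{MOSWW}

\bibitem[CP]{CP}
F.~Campana and T.~Peternell,
\emph{Projective manifolds whose tangent bundles are numerically effective},
Math. Ann. \textbf{289} (1991).

\bibitem[Ca]{Ca}
C.~Casagrande,
\emph{Quasi-elementary contractions of Fano manifolds},
Compos. Math. \textbf{144} (2008).

\bibitem[DPS]{DPS}
J.-P.~Demailly, T.~Peternell and M.~Schneider,
\emph{Compact complex manifolds with numerically effective tangent bundles},
J. Algebraic Geom. \textbf{3} (1994).

\bibitem[Gro]{Gro}
A.~Grothendieck,
\emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann},
Amer. J. Math. \textbf{79} (1957).

\bibitem[HM]{HM}
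C.~D.~Hacon and J.~McKernan,
\emph{On Shokurov's rational connectedness conjecture},
Duke Math. J. \textbf{138} (2007).

\bibitem[Hw]{Hw}
J.-M.~Hwang,
\emph{Rigidity of rational homogeneous spaces},
Proceedings of the International Congress of Mathematicians (Madrid, 2006),
Vol.~II.

\bibitem[JL]{JL}
T.~Jiang and J.~Li,
\emph{Homogeneity of convex rationally connected varieties},
preprint, arXiv:2612.40929.

\bibitem[Kan]{Kan}
A.~Kanemitsu,
\emph{Fano 5-folds with nef tangent bundles},
arXiv:1503.04579.

\bibitem[KW]{KW}
A.~Kanemitsu and K.~Watanabe,
\emph{Projective varieties with nef tangent bundle in positive characteristic},
arXiv:2012.09419.

\bibitem[K]{K}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[LM]{LM}
J.~M.~Landsberg and L.~Manivel,
\emph{On the projective geometry of rational homogeneous varieties},
Comment. Math. Helv. \textbf{78} (2003).

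\bibitem[Mok]{Mok}
N.~Mok,
\emph{On Fano manifolds with nef tangent bundles admitting 1-dimensional
varieties of minimal rational tangents},
Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Mor]{Mor}
S.~Mori,
\emph{Projective manifolds with ample tangent bundles},
Ann. of Math. \textbf{110} (1979).

\bibitem[MOSWW]{MOSWW}
R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and J.~A.~Wi\'sniewski,
\emph{A survey on the Campana--Peternell conjecture},
arXiv:1407.6483.

\bibitem[OSW]{OSW}
G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski,
\emph{Flag bundles on Fano manifolds},
arXiv:1601.07299.

\bibitem[OAI]{OAI}
OpenAI,
\emph{The Campana--Peternell conjecture in dimension six},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pa]{Pa}
B.~Pasquier,
\emph{On some smooth projective two-orbit varieties with Picard number 1},
Math. Ann. \textbf{344} (2009).

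\bibitem[Ra]{Ra}
A.~Ramanathan,
\emph{Deformations of principal bundles on the projective line},
Invent. Math. \textbf{71} (1983).

\bibitem[SW]{SW}
L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski,
\emph{On manifolds whose tangent bundle is big and 1-ample},
Proc. London Math. Soc. \textbf{89} (2004).

\bibitem[St]{St}
J.~R.~Stembridge,
\emph{The partial order of dominant weights},
Adv. Math. \textbf{136} (1998).

\bibitem[W]{W}
K.~Watanabe,
\emph{Fano 5-folds with nef tangent bundles and Picard numbers greater than one},
Math. Z. \textbf{276} (2014).

\bibitem[Z]{Z}
F.~L.~Zak,
\emph{Tangents and secants of algebraic varieties},
Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
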